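# The large core limit of spiral waves in a finite window: Finite-size scaling and an Airy boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The freezing method computes a spiral wave in a window that follows its tip. Such computations have found that the rotation frequency $\omega$ vanishes linearly at the transition to retracting fingers. We analyse the frozen problem near a nondegenerate critical finger, for excitable media with a non-diffusive inhibitor. We prove the linear law for Neumann boundary conditions and determine its constants. Both depend on the window length $L$: the threshold is displaced by a multiple of $L^{-2}$, and the slope is proportional to $L^{-1}$. The linear law is the tangent to a universal finite-size scaling function.

We then introduce a boundary condition built from the Airy function. In a window of length $O(\log(1/\omega))$ it reproduces the frequency and core radius of large core spirals in the plane with relative error $o(\omega^{1/3})$. Neumann conditions require a length at least of order $\omega^{-1/3}$.

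## 1. Introduction

A broken wave in an excitable medium either curls up into a spiral or retracts. The two regimes are separated by a *critical finger*, a half-infinite wave that translates at the speed of the planar pulse. As this threshold is approached, the frequency $\omega$ of the spiral tends to zero and its core radius $r_c$ diverges.

Two laws have been proposed for this large core limit. Let $\mu$ be the distance to the threshold. Hakim and Karma [6] obtained $\omega\sim\mu^{3/2}$ by matched asymptotics in a free boundary model. Ashwin, Melbourne and Nicol [1] obtained $\omega\sim\mu$ from a finite-dimensional drift bifurcation. The kinematic theory of Elkin, Biktashev and Holden [4] allows either law, depending on the limiting wave.

Hermann and Gottwald [8] adapted the freezing method of Beyn and Thümmler [3] to this problem and observed the linear law. Their spiral wave boundary conditions cease to apply near the threshold, so they used Neumann conditions there. They reported that the threshold depends on the length and orientation of the resolved finger, while the exponent does not. Foulkes and Biktashev [5] found the same exponent and regarded it as evidence against the scenario of [6]. We know of no error analysis for these computations.

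We have two goals. The first is to determine what the frozen problem computes. If the window resolves a length $L$ of the finger, we prove that Neumann conditions give, to leading order,
$$
r_c\simeq\Big(\frac12+\frac2{\pi^2}\Big)\frac{L}{\Gamma\,(\mu-\mu_L)},\qquad \mu_L\simeq\frac{\pi^2}{2\beta^2\Gamma L^2},\tag{1.1}
$$
where $\beta$ and $\Gamma$ are constants of the medium (Theorem 4.1). A linear law therefore appears in every large window, even in the scenario of [6].

The second goal is to remove this error. We give a boundary condition under which a window of logarithmic length yields the first two terms of the relation between $\mu$ and $\omega$ in the plane (Theorem 4.2 and Corollary 5.2).

Several ideas come from earlier work. The splitting into a solvability condition at the tip and a slowly bending arm is due to [6], as are the $3/2$ law and its constant. Haragus and Scheel [7] reduced almost planar waves to an equation for their slope. Li and Scheel [10] proved Airy asymptotics for anchored spirals in curvature flow. The closest truncation analysis is that of Ivanov and Sandstede [9] for one-dimensional contact defects, which also have logarithmic tails.

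Our theorems concern the reaction-diffusion system itself, with no singular limit. They assume that a nondegenerate critical finger exists. We do not verify this for specific kinetics.

Section 2 states the model and hypotheses. Section 3 sets up the frozen problem and solves it. Section 4 treats the boundary conditions, Section 5 compares the results with spirals in the plane, and Section 6 summarizes.

## 2. Model

We consider
$$
u_t=\Delta u+F(u,v;\mu),\qquad v_t=u-v,\tag{2.1}
$$
where $F$ is smooth, $F(0,0;\mu)=0$, $F_u(0,0;0)<0$ and $F_v(0,0;0)\le0$. This includes the Barkley model [2] studied in [8], with $\mu=\epsilon_c-\epsilon$.

Let $c>0$ be the pulse speed at $\mu=0$. For a wave with $\partial_t=-c\,\partial_x$ the inhibitor is
$$
v=Ku,\qquad Ku(x)=\int_0^\infty e^{-t}u(x+ct)\,dt .
$$
We write $f(u;\mu)=F(u,Ku;\mu)$. The derivatives $f'(u)=F_u+F_vK$ and $f_\mu(u)$ are taken at $\mu=0$.

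The symbol of $K$ has positive real part, so $f'(0)$ is negative definite on $L^2$. The energy estimate and elliptic regularity then give $\|w\|_{H^2}\lesssim\|(\Delta+c\partial_x+f'(0))w\|_{L^2}$. We call this property *coercivity*. It persists under Neumann conditions, small changes of the coefficients, and weights with small logarithmic derivatives.

**(H1) Pulse.** The equation $q''+cq'+f(q;0)=0$ has an exponentially localized solution $q\ne0$. The operator $A=\partial_x^2+c\partial_x+f'(q)$ on $L^2(\mathbb R)$ has no spectrum in $(0,\infty)$, and its eigenvalue $0$ is algebraically simple. With $\Pi w=\int q^*w$, where $A^*q^*=0$ and $\Pi q'=1$, we have
$$
\beta:=-2\,\Pi q''>0 .
$$

These are stability properties of the planar pulse. The number $c/\beta$ is the coefficient in its velocity-curvature relation.

Since $\Pi q''\ne0$, the implicit function theorem continues the pulse to a solution of $m(\mu)q''+cq'+f(q;\mu)=0$. Its physical speed is $c_\infty=c/\sqrt{m(\mu)}$. We put $m_1=m'(0)$, so that $\Pi f_\mu(q)=\beta m_1/2$. Hence there are exponentially localized $q_1,q_2\in\ker\Pi$ with
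$$
Aq_1=-q''-\tfrac\beta2q',\qquad Aq_2=-m_1q''-f_\mu(q).\tag{2.2}
$$

We call $u(x,y)$ *$\vartheta$-close to the pulse* on an interval $J$ if for each $y\in J$ there is an $h$ with
$$
\|u(\cdot,y)-q(\cdot+h)\|_{H^2}+\|u_y(\cdot,y)\|_{H^1}+\|u_{yy}(\cdot,y)\|_{L^2}\le\vartheta .
$$
For small $\vartheta$ we fix $h(y)$ by
$$
u(x,y)=Q(\xi,y),\qquad \xi=x+h(y),\qquad \Pi(Q-q)=0 .\tag{2.3}
$$
We call $p=h'$ the *slope*. It satisfies $|p|+|p'|\lesssim\vartheta$.

**(H2) Critical finger.** The equation $\Delta U+cU_x+f(U;0)=0$ has a solution on $\mathbb R^2$ which, for every $\vartheta>0$, is $\vartheta$-close to the pulse for all large $y$. Write $Q_U,h_U,p_U$ for the quantities in (2.3), with $h_U$ extended smoothly and constant near $-\infty$. Then $Q_U$ and its derivatives are $O(e^{-\eta(|\xi|+\max(-y,0))})$ for some $\eta>0$. The slope $p_U$ does not decay exponentially.

The last condition excludes an asymptotically straight arm. The critical finger of [6] has a logarithmic tail, in agreement with it.

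**(H3) Nondegeneracy.** The operator $\mathcal L=\Delta+c\partial_x+f'(U)$ has no nontrivial null function that decays exponentially in all directions. By Lemma 3.3, $\mathcal L^*$ then has exactly one such null function $\psi$, up to a factor. We require
$$
M:=\langle\psi,U_{xx}\rangle\ne0,\qquad \Gamma:=-\frac{\langle\psi,m_1U_{xx}+f_\mu(U)\rangle}{2M}\ne0 .
$$

We choose the sign of $\mu$ so that $\Gamma>0$, and assume (H1)–(H3) throughout. The letter $\eta$ denotes small positive constants.

## 3. Freezing method

### 3.1. General setup

Consider a wave rotating with frequency $\omega$ whose tip lies at radius $r_c$. In polar coordinates $(r,\varphi)$ put
$$
\kappa=\omega/c,\qquad x=(\varphi-\omega t)/\kappa,\qquad y=r-r_c .
$$
Then (2.1) becomes
$$
u_{yy}+\kappa\sigma u_y+\sigma^2u_{xx}+cu_x+f(u;\mu)=0,\qquad \sigma=\frac{\sigma_0}{1+\sigma_0\kappa y},\tag{3.1}
$$
with $\sigma_0=c/(\omega r_c)$. Define $\delta$ by $\sigma_0^2=m(\mu)+2\delta$. To leading order, $\delta$ is the relative amount by which the tip speed $\omega r_c$ falls short of $c_\infty$. In the parameters $(\kappa,\delta,\mu)$, equation (3.1) is smooth through $\kappa=0$, and
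$$
\sigma^2=1+m_1\mu+2\delta-2\kappa y+O\big((|\mu|+|\delta|+|\kappa y|)^2\big).\tag{3.2}
$$

The *frozen problem* is (3.1) on the window $\mathbb T_\Lambda\times(-L,L)$, where $\mathbb T_\Lambda=\mathbb R/\Lambda\mathbb Z$ and $\Lambda\ge L$. The boundary conditions are
$$
u_y=0\quad(y=-L),\qquad u_y=s\,u_x\quad(y=L).\tag{3.3}
$$
The second has the form of the spiral wave boundary conditions of [8], and $s=0$ is the Neumann condition. As in [5], we hold the tip in place by pinning conditions:
$$
\Pi(u-U)=\partial_y\Pi(u-U)=0\quad\text{at }y=Y .\tag{3.4}
$$
Here $u-U$ is written in the coordinates $(x+h_U(y),y)$, and $Y$ is a large fixed number. Given $\kappa$ and $s$, the unknowns are $u,\mu,\delta$.

The computations in [5, 8] use a Cartesian box near the threshold. The edges of our window follow circles about the centre of rotation, so the inhibitor needs no boundary condition. For $\kappa=0$ the window is a box aligned with the motion of the tip. For $\Lambda=2\pi/\kappa$ it is an annulus.

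Exponentially localized functions such as $q$, $q^*$ and $Q_U$ are moved to $\mathbb T_\Lambda$ by a cutoff in $\xi$. The cutoff for $q^*$ is supported where the others equal one. This changes the identities below by $O(e^{-\eta\Lambda})$, and we omit such terms where they are dominated. All constants are independent of $L$ and $\Lambda$.

For $u=Q(x+h(y),y)$ and $p=h'$, the left side of (3.1) is
$$
N(p,Q)=Q_{yy}+2pQ_{\xi y}+(p^2+\sigma^2)Q_{\xi\xi}+(p'+\kappa\sigma p+c)Q_\xi+\kappa\sigma Q_y+f(Q;\mu).
$$

### 3.2. The arm

**Lemma 3.1.** *Let $\Lambda$ be large or infinite. If $w\in H^2(\mathbb T_\Lambda\times\mathbb R)$, $\Pi w=0$ and $\gamma\in L^2(\mathbb R)$, then*
$$
\|w\|_{H^2}+\|\gamma\|_{L^2}\lesssim\|w_{yy}+Aw+\gamma(y)q'\|_{L^2}.
$$
*The estimate also holds with weights in $y$ that have small logarithmic derivatives, and on $y<L$ if $w_y=0$ at $y=L$.*

*Proof.* Let $\Lambda=\infty$. Applying $\Pi$ bounds $\gamma$. By (H1), $A-k^2$ is invertible on $\ker\Pi$ for all real $k$, with inverse of norm $O((1+k^2)^{-1})$. The Fourier transform in $y$ then bounds $w$.

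For finite $\Lambda$, split $w$ by a cutoff in $\xi$ of slope $O(1/\Lambda)$. The piece containing the pulse is covered by the previous case, and the other by coercivity. The commutators are $O(\Lambda^{-1})\|w\|_{H^2}$. Weights are treated by conjugation and the boundary by even reflection. ∎

Write $|w|_y$ for the $H^2$ norm on $\mathbb T_\Lambda\times[y-1,y+1]$, and put
$$
\varpi(y)=|\delta|+|\mu|+|\kappa y|+|\kappa|^{2/3}.
$$

**Lemma 3.2.** *Let $\vartheta$ be small and $\Lambda$ large or infinite. Suppose that a solution of (3.1) is $\vartheta$-close to the pulse on $J$, and that $\varpi\le\vartheta$ there. Put $w=Q-q$ and*
$$
b=|p|+b_*,\qquad b_*=\varpi^{1/2}+e^{-\eta\operatorname{dist}(y,\partial J)}+e^{-\eta\Lambda}.
$$
*At distance at least $3$ from $\partial J$ we have $|w|_y+|p'|\lesssim b^2$, $|w_y|_y\lesssim b^3$ and*
$$
p'=\tfrac\beta2\,(p^2+2\delta-2\kappa y)+O(b^4).\tag{3.5}
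$$

*Proof.* We first prove the estimates with $\bar b(y)=\sup_{y'\in J}e^{-\eta|y-y'|}b(y')$ in place of $b$. The equation $N=0$ reads
$$
w_{yy}+Aw+p'q'=-(p^2+\sigma^2-1)q''-\kappa\sigma p\,q'-\mu f_\mu(q)-R,\tag{3.6}
$$
where
$$
R=2pw_{\xi y}+(p^2+\sigma^2-1)w_{\xi\xi}+(p'+\kappa\sigma p)w_\xi+\kappa\sigma w_y+R_2
$$
and $R_2$ is the quadratic Taylor remainder of $f$ in $(w,\mu)$.

Cut off near $\partial J$ and apply Lemma 3.1 with $\gamma=p'$ and a smoothed weight $e^{-4\eta|\cdot-y|}$. The terms of $R$ that contain $w$ have coefficients $O(\vartheta)$ and are absorbed. So $|w|_y$ and the local $L^2$ norm of $p'$ are $O(\bar b^2)$.

Now differentiate (3.6) in $y$. The pair $(w_y,p'')$ satisfies an equation with the same left side, absorbable terms, and a forcing $O(|pp'|+|\kappa|)=O(\bar b^3)$. So $|w_y|_y$ and the local $L^2$ norm of $p''$ are $O(\bar b^3)$.

Together these bounds give, at each $y$,
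$$
|p'|+\|w\|_{H^2}\lesssim\bar b^2,\qquad \|w_y\|_{H^1}\lesssim\bar b^3,\qquad \|R\|_{L^2}\lesssim\bar b^4 .
$$
Applying $\Pi$ to (3.6) and using (3.2) yields (3.5) with $\bar b$.

It remains to show $\bar b\lesssim b$. We have $b_*(y')\lesssim e^{\eta|y-y'|}b_*(y)$. Let $y'$ maximize $e^{-\eta|y-y'|}|p(y')|$. If $y'=y$, or if $y'$ is within distance $3$ of $\partial J$, we are done. Otherwise maximality gives $|p'(y')|=\eta|p(y')|$ and $\bar b(y')\lesssim b(y')$. Thus $\eta|p|\lesssim p^2+b_*^2$ at $y'$. For small $\vartheta$ this forces $|p(y')|\lesssim b_*(y')$, and the claim follows. ∎

We apply the lemma to the finger. By (H2) there are arbitrarily large $y$ with $|p_U|\ge e^{-\eta y}$. At such points $|p_U'|\lesssim p_U^2\ll\eta|p_U|$, so the inequality persists. Then (3.5) gives $(1/p_U)'=-\beta/2+O(p_U^2)$, which we integrate. For a unique choice of the origin of $y$, fixed from now on,
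$$
p_U=-\frac2{\beta y}+O(y^{-3}),\qquad |Q_U-q|_y\lesssim y^{-2},\qquad |\partial_yQ_U|_y\lesssim y^{-3}.\tag{3.7}
$$
We take $Y$ so large that $p_U'>0$ and $\Pi\partial_\xi Q_U\ge\frac12$ for $y\ge Y-1$, and define
$$
B=\frac{\langle\psi,U_y-2yU_{xx}\rangle}{2M}.
$$

### 3.3. The tip

Let $L^2_\eta$ and $H^2_\eta$ be the spaces on $\mathbb R^2$ with a smoothed weight $e^{\eta(|\xi|+|y|)}$, where $\xi=x+h_U(y)$.

**Lemma 3.3.** *For small $\eta>0$, the kernel of $\mathcal L^*$ in $L^2_\eta$ is one-dimensional and independent of $\eta$. Moreover,*
$$
\|z\|_{H^2_{-\eta}}\lesssim\|\mathcal Lz\|_{L^2_{-\eta}}+|\Pi z(Y)|+|\partial_y\Pi z(Y)| .\tag{3.8}
$$

*Proof.* We first show that $\mathcal L:H^2_{\pm\eta}\to L^2_{\pm\eta}$ is Fredholm of index $\mp1$. In the coordinates $(\xi,y)$ let
$$
\mathcal L_1=\partial_y^2+A-C_0\mathbf 1_{y<0},\qquad C_0>\|f'(q)\|+1 .
$$
This operator commutes with the projection $q'\Pi$. On $\ker\Pi$ it is invertible, by (H1) and the spectral theorem for the nonpositive operator $\partial_y^2-C_0\mathbf 1_{y<0}$. Small weights preserve this. On multiples of $q'$ it acts as that scalar operator, whose only null function decaying at $-\infty$ grows linearly at $+\infty$. So $\mathcal L_1$ has index $\mp1$.

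Every convex combination of $\mathcal L$ and $\mathcal L_1$ is elliptic, and is coercive for $y\to-\infty$ and for $|\xi|\to\infty$. For $y\to+\infty$ it tends to $\partial_y^2+A$, which is invertible with the weight $e^{\pm\eta(|\xi|+y)}$. Patching the inverses from these regions gives an inverse modulo compact operators. The index is therefore constant along the segment.

By (H3), $\mathcal L$ is injective on $H^2_\eta$. So $\mathcal L^*$ has a one-dimensional kernel in $L^2_{-\eta}$. On $H^2_{-\eta}$ the kernel of $\mathcal L$ contains $U_x$ and $U_y$, so $\mathcal L^*$ has a nontrivial kernel in the smaller space $L^2_\eta$. The two adjoint kernels thus coincide, and $\ker\mathcal L=\operatorname{span}(U_x,U_y)$ in $H^2_{-\eta}$. Since the spaces are nested, the adjoint kernel does not depend on $\eta$.

Finally, near $y=Y$,
$$
\Pi(c_1U_x+c_2U_y)=(c_1+c_2p_U)\,\Pi\partial_\xi Q_U .
$$
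As $p_U'(Y)\ne0$, this has a double zero at $Y$ only if $c_1=c_2=0$. This gives (3.8). ∎

**Lemma 3.4.** *There is $\vartheta_1>0$ with the following property. Let $1\ll\ell\le\Lambda/4$ and $|\delta|+|\mu|+|\kappa|\ell\le\vartheta_1$. Let $u$ solve (3.1) and (3.4) for $|y|\le\ell$ and be bounded there by a fixed constant. If $|u-U|\le\vartheta_1$ for $|\xi|,|y|\le\ell$, then*
$$
\Gamma\mu=\delta+B\kappa+O(\delta^2+\kappa^2+e^{-\eta\ell}).\tag{3.9}
$$

*Proof.* Put $\lambda=|\delta|+|\mu|+|\kappa|$. Let $z$ be $u-U$ multiplied by a cutoff that is supported in the box and equals one on the box of half the size. By (3.2),
$$
\mathcal Lz=-(m_1\mu+2\delta-2\kappa y)U_{xx}-\kappa U_y-\mu f_\mu(U)+R .
$$
On the box of a quarter of the size, $R$ consists of:

- the terms $-(\sigma^2-1)z_{xx}-\kappa\sigma z_y$;
- terms quadratic in $z$, $Kz$ and $\lambda(1+|y|)$;
- an exponentially small contribution from the tail of the kernel of $K$.

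Outside that box $R$ grows at most linearly. So for some $\eta'>0$,
$$
\|R\|_{L^2_{-\eta}}\lesssim\lambda^2+\vartheta_1\|z\|_{H^2_{-\eta}}+e^{-\eta'\ell}.
$$
By (3.8), $\|z\|_{H^2_{-\eta}}\lesssim\lambda+e^{-\eta'\ell}$. Take $\eta$ so small that $\psi\in L^2_{3\eta}$. Then $\langle\psi,R\rangle=O(\lambda^2+e^{-\eta'\ell})$. Pairing the equation with $\psi$ gives
$$
2M(\delta+B\kappa-\Gamma\mu)=O(\lambda^2+e^{-\eta'\ell}).
$$
Since $\Gamma\ne0$, the term $\mu^2$ can be absorbed. ∎

### 3.4. Frozen solutions

We introduce the scaled parameters
$$
E=\tfrac12\beta^2\kappa L^3,\qquad \nu=\tfrac12\beta^2\delta L^2,\qquad S=-\tfrac12\beta sL .
$$
Let $Z(\zeta)$ solve
$$
-Z''+E\zeta Z=\nu Z,\qquad Z(0)=0,\quad Z'(0)=1,\tag{3.10}
$$
and put $\Sigma(E,\nu)=Z'(1)/Z(1)$. It is convenient to prescribe $(\kappa,\delta)$ and solve for $(u,\mu,s)$.

**Proposition 3.5.** *Let $\mathcal K$ be a compact set of pairs $(E,\nu)$ for which $Z>0$ on $(0,1]$. For all large $L$ and all $\Lambda\ge L$, the frozen problem has a locally unique solution $(u,\mu,s)$, smooth in $(E,\nu)\in\mathcal K$, with*
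$$
S=\Sigma(E,\nu)+O(L^{-3/2}),\qquad \Gamma\mu=\delta+B\kappa+O(L^{-4}).\tag{3.11}
$$
*Both error bounds also hold for the first derivatives in $(E,\nu)$. In addition, (3.9) holds with $\ell$ a fixed multiple of $L$.*

*Proof.* **Step 1: an approximate solution.** The function
$$
P(y)=-\frac2{\beta L}\,\frac{Z'}{Z}\Big(\frac yL\Big)
$$
solves $P'=\frac\beta2(P^2+2\delta-2\kappa y)$. The difference $Z'/Z-1/\zeta$ is smooth and vanishes at $\zeta=0$. So $\tilde P=P+2/(\beta y)$ satisfies $\tilde P=O(yL^{-2})$ and $\tilde P^{(j)}=O(L^{-1-j})$. By (3.7),
$$
\tilde P'=\tfrac\beta2\,(2p_U\tilde P+\tilde P^2+2\delta-2\kappa y)+O(L^{-2}y^{-2}).\tag{3.12}
$$
Let $\chi(y)$ rise smoothly from $0$ for $y\le Y$ to $1$ for $y\ge Y+1$, and set
$$
p_0=p_U+\chi\tilde P,\qquad Q_0=Q_U+\tfrac2\beta\chi\tilde P'q_1 .
$$
Take $\mu=0$ and subtract the equation of the finger. For $y\ge Y+1$, equations (3.2), (3.7) and (3.12) give
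$$
N(p_0,Q_0)=\tfrac2\beta\tilde P'\big(q''+\tfrac\beta2q'+Aq_1\big)+O(L^{-2}y^{-2})
$$
in $L^2(d\xi)$. The bracket vanishes by (2.2). For $y\le Y+1$ the residual is $O(L^{-2})$ and exponentially localized.

Now replace $Q_0(\xi,y)$ by $Q_0(\xi,j(y))$, where $j$ is smooth and nondecreasing, $j(y)=y$ for $|y|\le L-1$, and $j'(\pm L)=0$. Then $\partial_yQ_0=0$ at $y=\pm L$. By (3.7), the change is $O(L^{-3})$ in $H^2$.

**Step 2: the equation for the correction.** We look for
$$
p=p_0+a',\qquad Q=Q_0+\mu\chi q_2+w .
$$
Here $a\in H^2(-L,L)$ vanishes for $y\le Y$, and $w\in H^2$ satisfies $\Pi w=0$ for $y\ge Y$ and $w_y=0$ at $y=\pm L$. Taking $h=h_U$ for $y\le Y$, we obtain (3.4), and (3.3) holds with $s=p(L)$.

Conversely, every nearby solution of the frozen problem has this form. The condition $\Pi w=0$ determines $a$. Applying $\Pi$ to the boundary condition $Q_y=(s-p)Q_\xi$ then gives $s=p(L)$.

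Let $\rho$ be a smooth weight comparable to $\max(1,y)$. For $X=(a,w,\mu)$ put
$$
\|X\|=\|a'\|_{L^2}+\|\rho a''\|_{L^2}+\|\rho w\|_{H^2}+|\mu| .
$$
We measure $\mathcal F(X)=N(p,Q)$ in the norm $\|\rho\,\cdot\|_{L^2}$. Integrating $(ya'^2)'$ gives
$$
|a'(y)|\lesssim y^{-1/2}\|X\|.\tag{3.13}
$$
Let $\partial$ denote a derivative in $E$ or $\nu$. Step 1, (3.13) and Sobolev embedding give, for $\|X\|\le L^{-1}$,
$$
\|\mathcal F(0)\|+\|\partial\mathcal F(0)\|\lesssim L^{-2},\qquad \|\partial D\mathcal F(X)\|\lesssim1,\qquad \|D^2\mathcal F(X)\|\lesssim L^{3/2}.\tag{3.14}
$$
In the last bound, the terms $\mu^2$ contribute $L^{3/2}$, the terms $a'^2$ contribute $L^{1/2}$, and all others $O(1)$. Note also that $D_\mu\mathcal F(0)=O(y^{-2})$ for large $y$, by the choice of $q_2$.

**Step 3: $D\mathcal F(0)$ has a uniformly bounded inverse.** Put $z=w+a\,\partial_\xi Q_0+\mu\chi q_2$. Differentiating $N$ in $\xi$ shows that
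$$
D\mathcal F(0)X=D_QN(p_0,Q_0)z+\mu\,\partial_\mu N(p_0,Q_0)-a\,\partial_\xi\mathcal F(0).\tag{3.15}
$$
The map $X\mapsto(z,\mu)$ is a bijection onto the pairs with
$$
\Pi z(Y)=\partial_y\Pi z(Y)=0,\qquad z_y|_{y=-L}=0,\qquad z_y|_{y=L}\in\mathbb R\,\partial_\xi Q_0 .
$$
The elliptic problem with $z_y=0$ at both ends has index zero. We have added two constraints and two free scalars, and the last term of (3.15) is compact. So $D\mathcal F(0)$ has index zero, and a uniform a priori bound suffices.

Suppose that $L\to\infty$ along a sequence with $\|X\|=1$ and $D\mathcal F(0)X\to0$. Since $|a|\lesssim y^{1/2}$, a subsequence of $(z,\mu)$ has a weak local limit with $z\in H^2_{-\eta}$ and
$$
\mathcal Lz+\mu\,(m_1U_{xx}+f_\mu(U))=0 .
$$
Pairing with $\psi$ gives $\mu=0$, and then (3.8) gives $z=0$. So along the sequence $\mu\to0$ and $z\to0$ in $H^1_{\rm loc}$.

It follows that $(f'(Q_0)-f'(0))z\to0$ in $L^2$ with the weight $e^{-\eta\max(y,0)}$, because the weighted coefficients decay in all directions. Cut off (3.15) at $y=L/2$ and use coercivity with this weight. We find $z\to0$ in $H^2(\{y\le Y_1+1\})$ for each fixed $Y_1$. Since $a$ and $w$ are recovered from $z$ by applying $\Pi$, this region contributes $o(1)$ to $\|X\|$.

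For $y\ge Y_1$, (3.7) gives
$$
w_{yy}+Aw+a''q'+2Pa'q''=g,\qquad \|yg\|_{L^2}\lesssim Y_1^{-1}+o(1).
$$
Applying $\Pi$ yields $a''-\beta Pa'=\Pi g$. Equivalently, $(Z^2a')'=Z^2\,\Pi g$, where $Z=Z(y/L)$ is comparable to $y/L$. Hence
$$
|a'(y)|\lesssim y^{-2}\Big(Y_1^2|a'(Y_1)|+\int_{Y_1}^yt^2|\Pi g|\,dt\Big).
$$
Hardy's inequality $\|y^{-2}\int_0^y\phi\|_{L^2}\le\frac23\|y^{-1}\phi\|_{L^2}$ bounds $\|a'\|_{L^2}$ by $C\|yg\|_{L^2}+o(1)$. The equation gives the same bound for $\|ya''\|_{L^2}$, and Lemma 3.1 gives it for $\|yw\|_{H^2}$. The constants do not depend on $Y_1$. Thus $1\lesssim Y_1^{-1}+o(1)$, which is false for large $Y_1$.

**Step 4: conclusion.** By (3.14) and Step 3, the map $X\mapsto X-D\mathcal F(0)^{-1}\mathcal F(X)$ is a contraction of the ball of radius $L^{-7/4}$. Its fixed point is smooth in $(E,\nu)$, and $\|X\|+\|\partial X\|\lesssim L^{-2}$. By (3.13), $s=P(L)+O(L^{-5/2})$, also after differentiation. This is the first part of (3.11).

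Next, $h-h_U=O(L^{-2}y^2)$, and the same holds for $\partial h$. So
$$
|u-U|+|\partial u|\lesssim L^{-2}(1+y^2).
$$
Lemma 3.4 therefore applies with $\ell$ a small multiple of $L$. This gives (3.9) and the second part of (3.11).

Finally, differentiate (3.1) in $E$ or $\nu$ and pair with $\psi$ times the cutoff of Lemma 3.4. By the last bound, interior elliptic estimates and the decay of $\psi$, replacing the coefficients by those of the finger costs $O(L^{-4})$. We obtain $\Gamma\partial\mu=\partial\delta+B\partial\kappa+O(L^{-4})$. ∎

## 4. Boundary conditions

### 4.1. Neumann boundary conditions

We treat Neumann conditions together with any prescribed slope $s=O(1/L)$. Let $\nu_1(E,S)$ be the lowest eigenvalue of
$$
-Z''+E\zeta Z=\nu Z,\qquad Z(0)=0,\quad Z'(1)=SZ(1).
$$
This function does not depend on the kinetics.

**Theorem 4.1.** *Let $(E,S)$ range over a compact rectangle. For all large $L$ and all $\Lambda\ge L$, the frozen problem has a locally unique solution, smooth in $(\kappa,s)$, with*
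$$
\tfrac12\beta^2L^2\,\Gamma\mu=\nu_1(E,S)+\frac{BE}L+O(L^{-3/2}).\tag{4.1}
$$
*The error bound also holds for the first derivatives in $(E,S)$.*

*In particular, under Neumann conditions $\omega$ has a simple zero, and changes sign, at*
$$
\mu_L=\frac{\pi^2}{2\beta^2\Gamma L^2}\big(1+O(L^{-3/2})\big).
$$
*At this point*
$$
c\,\Gamma\,\frac{d\mu}{d\omega}=\Big(\frac12+\frac2{\pi^2}\Big)L+B+O(L^{-1/2}).\tag{4.2}
$$

*Proof.* Differentiating (3.10) and integrating against $Z$ gives
$$
\partial_\nu\Sigma=-\frac1{Z(1)^2}\int_0^1Z^2\,d\zeta,\qquad \partial_E\Sigma=\frac1{Z(1)^2}\int_0^1\zeta Z^2\,d\zeta .
$$
The conditions $\Sigma=S$ and $Z>0$ on $(0,1]$ hold exactly when $\nu=\nu_1(E,S)$. Apply Proposition 3.5 on a neighbourhood of these pairs $(E,\nu_1)$. Since $\partial_\nu\Sigma<0$, the first equation of (3.11) can be inverted, and $\nu=\nu_1(E,S)+O(L^{-3/2})$ in $C^1$. The second equation then gives (4.1).

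At $E=S=0$ the eigenfunction is $\sin(\pi\zeta/2)$. Hence
$$
\nu_1=\frac{\pi^2}4,\qquad \partial_E\nu_1=\frac12+\frac2{\pi^2},\qquad \partial_S\nu_1=-2 ,
$$
and the remaining statements follow. ∎

Since $r_c=1/(\sigma_0\kappa)$, this proves (1.1). The theorem matches the qualitative findings of [8]. The exponent is $1$ for every large $L$, the frequency passes through zero, and the threshold depends on $L$. A tilt $s$ of the arm against the boundary moves the threshold by about $2s/(\beta\Gamma L)$. An orientation error of order $1/L$ thus matters as much as the truncation.

The linear regime is wide. At $E=S=0$ the spectral gap is $2\pi^2$, and the variance of $\zeta$ in the ground state is $\frac1{12}-\frac4{\pi^4}$. Second order perturbation theory then gives $|\partial_E^2\nu_1(0,0)|<0.005$, against a slope of about $0.70$.

For $E\to\infty$, rescaling $\zeta$ by $E^{1/3}$ shows that $\nu_1(E,0)\sim\alpha E^{2/3}$. Here $-\alpha=-2.338\ldots$ is the largest zero of the Airy function $\operatorname{Ai}$. So the scaling function crosses over to the $3/2$ law, but only when $\beta^2L^3\gg r_c$.

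The theorem also shows why the involute condition of [8] cannot be used near the threshold. The circle of radius $c_\infty/\omega$ lies inside the outer edge only if $\sigma(L)^2<m(\mu)$, that is, $E>\nu+O(L^{-2})$. An outgoing involute has $S\le0$, and $\nu_1(E,S)\ge\pi^2/4$ for $E\ge0\ge S$. For fixed $E<\pi^2/4$ and large $L$, the involute is therefore undefined on the boundary.

### 4.2. Airy boundary conditions

By Theorem 4.1, a slope $s$ that depends smoothly on $\kappa$ makes $\mu$ a smooth function of $\kappa$. No such condition can produce a fractional power. We take instead the slope of the outgoing solution of the leading part of (3.5):
$$
s=-\frac{2k}\beta\,G\Big(k\Big(L-\frac\delta\kappa\Big)\Big),\qquad G=\frac{\operatorname{Ai}'}{\operatorname{Ai}},\qquad k=\Big(\frac{\beta^2\kappa}2\Big)^{1/3}.\tag{4.3}
$$
This involves only the group parameters $\omega,r_c$ and data of the one-dimensional pulse. The number $\delta$ in (4.3) is an unknown of the frozen problem. We write
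$$
\delta_A(\kappa)=2^{1/3}\alpha\,(\kappa/\beta)^{2/3}.
$$

**Theorem 4.2.** *Fix $E_0>0$. For all large $L$, all $\Lambda\ge L$ and $0<E\le E_0$, the frozen problem with (4.3) has a locally unique solution, continuous in $\kappa$, with*
$$
\Gamma\mu=\delta_A(\kappa)+B\kappa+O\big(\kappa L^{-1/2}+e^{-\eta L}\big).\tag{4.4}
$$
*The constants are uniform as $\kappa\to0$.*

*Proof.* Substitute $\nu=\alpha E^{2/3}-E\tau$, which means $\delta=\delta_A-\kappa L\tau$. Then (4.3) becomes
$$
S=S_A(E,\tau):=E^{1/3}G\big(E^{1/3}(1+\tau)-\alpha\big).
$$
The function $G$ has a simple pole of residue one at $-\alpha$. So $S_A$ and $\partial_\tau S_A$ extend continuously to $E=0$, where $S_A=1/(1+\tau)$.

For $\tau=0$ the solution of (3.10) is a multiple of $\operatorname{Ai}(E^{1/3}\zeta-\alpha)$, or $\zeta$ if $E=0$. It is positive on $(0,1]$, and $\Sigma=S_A$. Proposition 3.5 thus applies for $0\le E\le E_0$ and small $|\tau|$. It reduces the problem to
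$$
\Sigma(E,\alpha E^{2/3}-E\tau)-S_A(E,\tau)=O(L^{-3/2}),
$$
where the right side is small in $C^1$ as a function of $\tau$.

The $\tau$-derivative of the left side is $-E\,\partial_\nu\Sigma-E^{2/3}G'$. We have $(\operatorname{Ai}^2G')'=\operatorname{Ai}^2$, and $\operatorname{Ai}^2G'\to0$ at $+\infty$. So $G'<0$, and the derivative is positive for $E>0$. At $E=\tau=0$ it equals $1$. By compactness it is bounded below for small $|\tau|$.

Hence there is a unique small root, and it satisfies $\tau=O(L^{-3/2})$. This gives $\delta=\delta_A+O(\kappa L^{-1/2})$. Now use (3.9), noting that $\delta^2\lesssim\kappa^{4/3}\lesssim\kappa/L$. ∎

At $\kappa=0$ the condition reduces to $\delta=0$ with $s$ free. In other words, the tip is required to move at the pulse speed. By Proposition 3.5 and (3.9), this locates the threshold with error $O(e^{-\eta L})$, against order $L^{-2}$ for Neumann conditions. This step does not use $\beta$, which can be computed afterwards at the threshold found.

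## 5. Comparison with the large core limit in the plane

We now show that (4.4) is the relation obeyed by spirals in the unbounded medium. Here $\Lambda=2\pi/\kappa$. At fixed $\varphi$ the arm moves with radial speed $c/p$, so it travels outwards where $p>0$.

**Theorem 5.1.** *Let $\vartheta$ be sufficiently small. Consider a sequence of rotating waves of (2.1) in the plane, normalized by (3.4), with $\kappa\downarrow0$ and $\delta,\mu\to0$. Put $y_2=\kappa^{-2/5}$, and assume that:*

1. *for each fixed $Y_1$, $u-U\to0$ uniformly on $-y_2\le y\le Y_1$;*
2. *for some fixed $y_1$, $u$ is $\vartheta$-close to the pulse on $[y_1,2y_2]$;*
3. *$p(y_2)\ge0$.*

*Then*
$$
\Gamma\mu=\delta_A(\kappa)+B\kappa+o(\kappa).\tag{5.1}
$$

The assumptions say that the tip converges to the critical finger, that the arm is a pulse, and that it is outgoing. No rate of convergence is assumed. The leading term of (5.1) is the law of [6], whose constant is $2^{1/3}\alpha\approx2.946$.

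*Proof.* **Step 1: near the tip.** Put $\lambda=|\delta|+|\mu|+\kappa$ and $\ell=\lambda^{-1/5}$. For $y\le\ell$, equation (3.5) gives
$$
p'=\tfrac\beta2p^2+O(p^4+\lambda y+e^{-\eta y}).
$$
Fix a large $y_0$. By assumption 1 and elliptic regularity, $p(y_0)\to p_U(y_0)$. As long as $|1/p+\beta y/2|\le1$ we have $(1/p)'=-\beta/2+O(y^{-2}+\lambda y^3)$. Since $\lambda\ell^4\to0$, it follows that
$$
1/p=-\beta y/2+O(1/y_0)+o(1)\qquad\text{on }[y_0,\ell].
$$
As $y_0$ is arbitrary,
$$
1/p(\ell)=-\beta\ell/2+o(1).\tag{5.2}
$$
Also $p-p_U=O(y^{-2})$ on $[y_0,\ell]$, so $h-h_U=O(1/y_0)+o(1)$ there. With Lemma 3.2, this shows that $u-U\to0$ uniformly on $|y|\le\ell$. Lemma 3.4 now gives
$$
\Gamma\mu=\delta+B\kappa+O(\delta^2+\kappa^2),\tag{5.3}
$$
since $e^{-\eta\ell}=O(\lambda^2)$. It remains to prove $\delta=\delta_A+o(\kappa)$.

**Step 2: differential inequalities.** Put $V=2\delta-2\kappa y$ and $\varepsilon=\delta^2+\kappa^{6/5}$. On $[\ell,y_2]$, equations (3.5) and (5.3) give $V^2\lesssim\varepsilon$ and
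$$
p'=\tfrac\beta2(p^2+V)+R,\qquad |R|\lesssim p^4+\varepsilon .
$$
For $p_\pm=p\pm C_1p^3$ we compute
$$
p_\pm'-\tfrac\beta2(p_\pm^2+V)=\pm\tfrac\beta2C_1(p^4+3p^2V)-\tfrac\beta2C_1^2p^6+(1\pm3C_1p^2)R .
$$
Choose $C_1$ large and then $\vartheta$ small, and use $3p^2|V|\le p^4/4+9V^2$. The right side is then at least $-C\varepsilon$ for the upper sign, and at most $C\varepsilon$ for the lower sign. So the positive functions $Z_\pm=\exp(-\frac\beta2\int p_\pm)$ satisfy
$$
Z_+''\le\tfrac{\beta^2}2(\kappa y-\delta+C\varepsilon)Z_+,\qquad Z_-''\ge\tfrac{\beta^2}2(\kappa y-\delta-C\varepsilon)Z_- .
$$
By (5.2), $Z_\pm/Z_\pm'=\ell+o(1)$ at $y=\ell$. By assumption 3, $Z_-'(y_2)\le0$.

**Step 3: Sturm comparison.** Fix $\tau\ne0$. With $k$ as in (4.3), let
$$
T(y)=(\operatorname{Ai}+\gamma\operatorname{Bi})\big(k(y-\tau)-\alpha\big),
$$
so that $T''=\frac{\beta^2}2(\kappa y-\delta_A-\kappa\tau)T$. Choose $\gamma$ so that $T(y_2)=0$ if $\tau>0$, and $T'(y_2)=0$ if $\tau<0$.

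Since $ky_2$ is of order $\kappa^{-1/15}$, the number $\gamma$ is smaller than any power of $\kappa$. As $\operatorname{Bi}/\operatorname{Ai}$ is increasing on $(-\alpha,\infty)$, we have $T>0$ on $[\ell,y_2)$. Since $k^2\ell^3\lesssim\kappa^{1/15}$, we have $T/T'=\ell-\tau+o(1)$ at $y=\ell$.

Let $\tau>0$, and suppose $\delta-C\varepsilon\ge\delta_A+\kappa\tau$. Then $Z_+'T-Z_+T'$ is negative at $\ell$ and nonincreasing. At $y_2$ it equals $-Z_+T'>0$, a contradiction.

Let $\tau<0$, and suppose $\delta+C\varepsilon\le\delta_A+\kappa\tau$. Then $Z_-'T-Z_-T'$ is positive at $\ell$ and nondecreasing. At $y_2$ it equals $Z_-'T\le0$, again a contradiction.

As $\tau$ is arbitrary, $|\delta-\delta_A|\le C\varepsilon+o(\kappa)$. This implies $\delta=O(\kappa^{2/3})$, and hence $\varepsilon=o(\kappa)$. With (5.3) we obtain (5.1). ∎

**Corollary 5.2.** *Take spirals as in Theorem 5.1, and windows with $C\log(1/\kappa)\le L\lesssim\kappa^{-1/3}$ for a sufficiently large $C$.*

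*(a) The frozen problem with (4.3) has a solution at the same $\mu$ whose frequency and core radius agree with those of the spiral up to a relative error $o(\omega^{1/3})$.*

*(b) If $L=o(\kappa^{-1/3})$, the Neumann solution with the same frequency has a parameter value $\mu_N$ with $\mu_N/\mu\to\infty$.*

*Proof.* (a) For $\hat\kappa\in[\kappa/2,2\kappa]$ the error in (4.4) is $o(\kappa)$. By (5.1) and the intermediate value theorem, some such $\hat\kappa$ gives the same $\mu$. It satisfies $\hat\kappa^{2/3}-\kappa^{2/3}=o(\kappa)$, so $\hat\kappa/\kappa=1+o(\kappa^{1/3})$. For both solutions $r_c=1/(\sigma_0\kappa)$ with $\sigma_0=1+O(\kappa^{2/3})$, which gives the claim for $r_c$.

(b) By (4.1), $\mu_N$ is of order $L^{-2}$, whereas $\mu$ is of order $\kappa^{2/3}$. ∎

## 6. Summary

We have solved the frozen problem near a nondegenerate critical finger, uniformly in the size of the window. Under Neumann conditions the linear law observed in [5, 8] holds, and its constants are given by (1.1). They depend on the window, and the law describes only the centre of the scaling function (4.1).

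The Airy condition (4.3) reduces the error in the threshold from order $L^{-2}$ to $O(e^{-\eta L})$. It reproduces both terms of the planar relation (5.1), and it lowers the required window length from order $\omega^{-1/3}$ to order $\log(1/\omega)$.

The results have three limitations. Hypotheses (H1)–(H3) are assumed. Theorem 5.1 describes spirals that converge to the finger but does not construct them. Discretization errors are not considered.

In particular, we do not exclude that some media follow the other scenario of [4], in which a linear law is predicted in the plane itself. A linear law in a single window cannot distinguish the two cases, but (1.1) provides a test. Near a critical finger of the kind studied here, doubling $L$ doubles $r_c(\mu-\mu_L)$ and divides the displacement of the threshold by four.
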